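\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{paragr}[thm]{}
\numberwithin{equation}{thm}

\newcommand{\tit}[1]{\emph{\textbf{#1.\ }}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Sq}{\mathcal{D}}
\newcommand{\Set}{\mathcal{S}\mathit{et}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\un}{\backslash}

\title{Exact squares, and one-sided derivators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Maltsiniotis's characterization of the squares of small categories that satisfy base change in a derivator. Only right Kan extensions are used, and the extra hypothesis in the one-sided form of that theorem turns out to follow from the other axioms.

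\smallskip\noindent\textsc{R\'esum\'e.}
On donne une preuve courte et autonome de la caract\'erisation, due \`a Maltsiniotis, des carr\'es de petites cat\'egories v\'erifiant le changement de base dans un d\'erivateur. Seules les extensions de Kan \`a droite interviennent, et l'hypoth\`ese suppl\'ementaire de la version unilat\'erale de ce th\'eor\`eme s'av\`ere superflue.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The main theorem of Maltsiniotis's paper on homotopy exact squares \cite[th\'eor\`eme~4.32]{Mal} says when base change holds in a derivator. Let $\D$ be a conservative and complete prederivator. This means that isomorphisms are detected objectwise, and that every inverse image functor $u^*$ has a right adjoint $u_*$, computed objectwise. A square of small categories
\[
\Sq\ =\quad
\vcenter{\xymatrix{
A'\ar[r]^{v}\ar[d]_{u'}&A\ar[d]^{u}\\
B'\ar[r]_{w}&B}}
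\qquad\qquad \alpha:uv\to wu'
\]
has a base change morphism $c_\Sq:w^*u_*\to u'_*v^*$. For objects $a$ of $A$ and $b'$ of $B'$, let $a\un A'/b'$ be the category of triples $(a',\,f:a\to v(a'),\,g':u'(a')\to b')$. It maps to a discrete category by
\[
k_{a,b'}:a\un A'/b'\to\Hom_B(u(a),w(b')),\qquad (a',f,g')\mapsto w(g')\,\alpha_{a'}\,u(f).
\]
The theorem amounts to saying that $c_\Sq$ is invertible if and only if every $k_{a,b'}$ is a $\D$-equivalence, that is, preserves cohomology with constant coefficients. For presheaves of sets, these are the exact squares of Guitart~\cite{Guit}.

In \cite{Mal} the theorem has one more hypothesis, the \emph{cohomological criterion for colocal equivalences}, which holds for instance when left adjoints $u_!$ exist. Whether even a weaker form of this criterion is automatic is left open there \cite[remarque~4.23]{Mal}. We prove the theorem without it.

The original proof is the only one we know that covers one-sided derivators. It rests on a calculus of squares: pasting and descent (4.9--4.12 in \cite{Mal}), then base change for comma squares (3.11, 4.14), then a converse to the criterion (4.30). The case of derivators needs a further argument (4.26, 4.27), and the agreement of the two definitions of weak exactness (2.18) uses a classification theorem of Cisinski on basic localizers. For two-sided derivators, Groth, Ponto and Shulman have a quick argument, granted the calculus of mates and the exactness of comma squares \cite[proof of Theorem~3.8]{GPS}. It uses Kan extensions on both sides, so it does not give the full statement. Particular exact squares in one-sided derivators are treated by Coley \cite[\S7]{Col} and Shulman \cite[\S3]{Shu}, and Coley points out that the results based on localizers are not guaranteed to extend to this setting.

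The proof below pastes no squares, composes no base change morphisms, and uses no localizers. We work with pairs formed of a small category and a coefficient object, on which cohomology is a strict functor. A single objectwise criterion (Proposition~\ref{local}) and the two-out-of-three property then suffice. It follows at once that coefficients can be replaced by a \emph{resolution} living on a cofibred category. The two directions of the theorem are this one remark, applied to two resolutions. The second resolution is what removes the extra hypothesis. A reader who grants that hypothesis, as in \cite{Mal}, can skip the second half of the proof of Proposition~\ref{coloc}.

Several ingredients are borrowed. The reduction to the functors $A'/b'\to A/w(b')$, and the idea of testing on objects coinduced from a point, come from \cite{Mal}. Lemma~\ref{adj} and Proposition~\ref{local} repackage standard facts \cite{Der}, \cite[\S1]{Gro}. Our pairs are modelled on the categories of diagrams of H\"ormann~\cite{Hor}, in whose work categories of arrows with alternating variance also occur. Comparing the two projections of such a category is the method of Quillen's Theorem~A~\cite{Qu}. The second resolution is a form of the Bousfield--Kan end formula~\cite{BK}. Keidar and Yanovski~\cite{KY} use the corresponding formula for weighted colimits to prove a cofinality criterion for $\infty$-categories, by way of an embedding into a presentable $\infty$-category. What we have not found elsewhere is that this resolution can be obtained from the one-sided axioms alone.

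The first section fixes the definitions. The second introduces pairs and resolutions. The third proves the theorem and draws its consequences for one-sided derivators.

\section{Recollections on prederivators and exact squares}

\begin{paragr}\tit{Comma categories, cofibrations}\label{comma}
We write $e$ for the terminal category and $p_A:A\to e$ for the unique functor. An object $b$ of $B$ is identified with a functor $e\to B$, and $\star$ denotes whiskering. Given $u:A\to B$, we write $A_b$ for the fibre over $b$, $A/b$ for the category of pairs $(a,\,u(a)\to b)$, and $b\un A$ for that of pairs $(a,\,b\to u(a))$. The forgetful functor $j:A/b\to A$ comes with a tautological transformation $\gamma:uj\to b\,p_{A/b}$.

A \emph{cofibration} is a Grothendieck opfibration \cite[expos\'e~VI]{SGA1}. Cofibrations are stable under composition and base change. They include the projections of a product, and the projection to $K$ of the category of elements of a functor $K\to\Set$. If $u$ is a cofibration, push-forward is left adjoint to the inclusion $A_b\to A/b$.
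\end{paragr}

\begin{paragr}\tit{Prederivators and base change}\label{preder}
We keep the conventions of \cite{Mal}. A \emph{prederivator} $\D$ is a strict $2$-functor from small categories to categories that reverses both $1$-cells and $2$-cells. Thus $u:A\to B$ gives $u^*:\D(B)\to\D(A)$, and $\alpha:f\to g$ gives $\alpha^*:g^*\to f^*$.

Suppose that every $u^*$ has a right adjoint $u_*$, with counit $\varepsilon$, and let $\Sq$ be a square as in the introduction. The \emph{base change morphism} $c_\Sq:w^*u_*Y\to u'_*v^*Y$, for $Y$ in $\D(A)$, is the transpose of
\begin{equation}\label{psi}
\psi:\quad u'^*w^*u_*Y\xrightarrow{\ \alpha^*\ }v^*u^*u_*Y\xrightarrow{\ v^*(\varepsilon)\ }v^*Y .
\end{equation}
The square \emph{satisfies base change} if $c_\Sq$ is invertible for all $Y$.
\end{paragr}

\begin{paragr}\tit{The axioms}\label{axioms}
The prederivator $\D$ is \emph{conservative} if it satisfies the first axiom below, and \emph{complete} if it satisfies the other two.
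\begin{description}
\item[Der\,2] A morphism $\varphi$ of $\D(A)$ is invertible as soon as $a^*(\varphi)$ is invertible for every object $a$ of $A$.
\item[Der\,3g] Every $u^*$ has a right adjoint $u_*$.
\item[Der\,4g] For $u:A\to B$, $b$ in $B$ and $Y$ in $\D(A)$, the transpose $b^*u_*Y\to(p_{A/b})_*j^*Y$ of $j^*(\varepsilon)\circ\gamma^*$ is invertible.
\end{description}
\end{paragr}

\begin{paragr}\tit{Equivalences, weakly exact squares}\label{weak}
A functor $f:I\to J$ is a \emph{$\D$-equivalence} if, for all $X,X'$ in $\D(e)$, it induces a bijection
\[
\Hom_{\D(J)}(p_J^*X,p_J^*X')\to\Hom_{\D(I)}(p_I^*X,p_I^*X').
\]
A functor $f$ over $C$ is a $\D$-equivalence \emph{colocally} (resp.\ \emph{locally}) \emph{over $C$} if $c\un I\to c\un J$ (resp.\ $I/c\to J/c$) is a $\D$-equivalence for every object $c$ of $C$.

A square $\Sq$ induces, for $b'$ in $B'$ and $a$ in $A$, functors over $A$ and over $B'$ respectively:
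\[
\begin{aligned}
v_{b'}&:A'/b'\to A/w(b'),&\qquad(a',g')&\mapsto(v(a'),\,w(g')\,\alpha_{a'}),\\
u'_a&:a\un A'\to u(a)\un B',&\qquad(a',f)&\mapsto(u'(a'),\,\alpha_{a'}\,u(f)).
\end{aligned}
\]
If $j',\gamma'$ are attached to $A'/b'$ and $j,\gamma$ to $A/w(b')$, then by definition
\begin{equation}\label{vb}
j\,v_{b'}=v\,j',\qquad \gamma\star v_{b'}=(w\star\gamma')\circ(\alpha\star j').
\end{equation}
The square is \emph{weakly $\D$-exact} if every $v_{b'}$ is a $\D$-equivalence colocally over $A$ \cite[2.18, 2.19]{Mal}.
\end{paragr}

\noindent\emph{From now on, $\D$ is a conservative and complete prederivator.}

\section{Elementary theory of pairs}

\begin{paragr}\tit{Pairs, acyclic morphisms}\label{pairs}
A \emph{pair} $(A,Y)$ consists of a small category $A$ and an object $Y$ of $\D(A)$. A morphism $(u,\varphi):(A,Y)\to(B,Z)$ consists of a functor $u:A\to B$ and a morphism $\varphi:u^*Z\to Y$. Composition is given by $(u,\varphi)(u',\varphi')=(uu',\varphi'\circ u'^*(\varphi))$. For $X$ in $\D(e)$, put
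\[
H_X(A,Y)=\Hom_{\D(A)}(p_A^*X,Y).
\]
This is a contravariant functor of the pair, $(u,\varphi)$ acting by $\xi\mapsto\varphi\circ u^*(\xi)$. We call $(u,\varphi)$ \emph{acyclic} if it induces a bijection on $H_X$ for every $X$. Acyclic morphisms have the two-out-of-three property.

Let $\bar\varphi:Z\to u_*Y$ be the transpose of $\varphi$. Under the adjunction bijection $H_X(A,Y)\simeq H_X(B,u_*Y)$, the map induced by $(u,\varphi)$ is composition with $\bar\varphi$. So \emph{$(u,\varphi)$ is acyclic if $\bar\varphi$ is invertible, and when $B=e$ the converse holds}, by the Yoneda lemma.

When $I$ is a category over $C$ and $Y$ is in $\D(C)$, we write $(I,Y)$ for the pair formed by $I$ and the inverse image of $Y$. A functor $f:I\to J$ over $C$ gives a morphism $(f,1):(I,Y)\to(J,Y)$. In this notation, $f$ is a $\D$-equivalence if and only if $(I,X)\to(J,X)$ is acyclic for every $X$ in $\D(e)$.
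\end{paragr}

\begin{lem}\label{adj}
If $f:I\to J$ has a left adjoint, then $(I,Y)\to(J,Y)$ is acyclic for every $Y$ in $\D(J)$. In particular, $f$ is a $\D$-equivalence.
\end{lem}

\begin{proof}
Let $g$ be left adjoint to $f$, with counit $\delta:gf\to1_I$. By $2$-functoriality, $g^*$ is left adjoint to $f^*$, with unit $\delta^*$. We have $g^*p_I^*X=p_J^*X$, and $\delta^*$ is the identity at $p_I^*X$ because $p_I\star\delta$ is an identity. So the adjunction bijection $\Hom(p_J^*X,Y)\to\Hom(p_I^*X,f^*Y)$ is the map $\xi\mapsto f^*(\xi)$.
\end{proof}

\begin{paragr}\tit{Morphisms induced over an object}\label{induced}
A morphism $(u,\varphi):(A,Y)\to(B,Z)$ and an object $b$ of $B$ give morphisms
\[
(A_b,Y)\longrightarrow(A/b,Y)\longrightarrow(e,b^*Z).
\]
The first is the inclusion. The second is $(p_{A/b},\varphi_b)$, where $\varphi_b=j^*(\varphi)\circ\gamma^*$. Since $\gamma$ is the identity on $A_b$, their composite is simply the restriction of $(u,\varphi)$ to the fibres over $b$.
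\end{paragr}

\begin{prop}\label{local}
Let $(u,\varphi):(A,Y)\to(B,Z)$ be a morphism of pairs. The following conditions are equivalent, and imply that $(u,\varphi)$ is acyclic:
\begin{itemize}
\item[\rm a)] $\bar\varphi:Z\to u_*Y$ is invertible;
\item[\rm b)] $(A/b,Y)\to(e,b^*Z)$ is acyclic for every object $b$ of $B$.
\end{itemize}
If $u$ is a cofibration, they are also equivalent to:
\begin{itemize}
\item[\rm c)] $(A_b,Y)\to(e,b^*Z)$ is acyclic for every object $b$ of $B$.
\end{itemize}
\end{prop}

\begin{proof}
As $\varphi=\varepsilon\circ u^*(\bar\varphi)$ and $\gamma^*$ is natural, $\varphi_b=j^*(\varepsilon)\circ\gamma^*\circ p_{A/b}^*(b^*(\bar\varphi))$. Hence the transpose of $\varphi_b$ is $b^*(\bar\varphi)$ followed by the isomorphism of Der\,4g. By~\ref{pairs}, condition (b) therefore says that every $b^*(\bar\varphi)$ is invertible, and by Der\,2 this is (a). We saw in~\ref{pairs} that (a) implies acyclicity. If $u$ is a cofibration, then $(A_b,Y)\to(A/b,Y)$ is acyclic by Lemma~\ref{adj}, so (b) is equivalent to (c).
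\end{proof}

\begin{paragr}\tit{Resolutions}\label{resol}
A \emph{resolution} of $(C,Y)$ is a morphism $(q,\varphi):(E,Z)\to(C,Y)$ such that $q$ is a cofibration and condition (c) above holds. By the proposition, resolutions are acyclic, and for every cofibration $q:E\to C$ and every $Z$ in $\D(E)$, the counit defines a resolution $(E,Z)\to(C,q_*Z)$. For a category $I$ over $C$, we put $E_I=I\times_CE$.
\end{paragr}

\begin{cor}\label{transfer}
Let $(E,Z)\to(C,Y)$ be a resolution and $I\to J$ a functor over $C$. Then $(I,Y)\to(J,Y)$ is acyclic if and only if $(E_I,Z)\to(E_J,Z)$ is.
\end{cor}

\begin{proof}
Pulling back the resolution gives a commutative square
\[
\xymatrix{
(E_I,Z)\ar[r]\ar[d]&(E_J,Z)\ar[d]\\
(I,Y)\ar[r]&(J,Y).}
\]
The vertical functors are cofibrations, and on each fibre a vertical morphism is one of the morphisms $(E_c,Z)\to(e,c^*Y)$. So the vertical morphisms are resolutions, hence acyclic.
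\end{proof}

\section{Colocal equivalences and exact squares}

\begin{prop}\label{coloc}
Let $f:I\to J$ be a functor over $C$. The following conditions are equivalent:
\begin{itemize}
\item[\rm a)] $(I,Y)\to(J,Y)$ is acyclic for every $Y$ in $\D(C)$;
\item[\rm b)] $f$ is a $\D$-equivalence colocally over $C$.
\end{itemize}
\end{prop}

\begin{proof}
(a) $\Rightarrow$ (b). Let $c$ be in $C$ and $X$ in $\D(e)$. The projection $q:E=c\un C\to C$ is a cofibration, with $E_I=c\un I$ and $E_J=c\un J$. Corollary~\ref{transfer}, applied to the resolution $(E,X)\to(C,q_*p_E^*X)$, shows that $(c\un I,X)\to(c\un J,X)$ is acyclic.

\smallskip
(b) $\Rightarrow$ (a). Let $E$ be the category whose objects are the chains $c\to d\to x$ in $C$, and whose morphisms, from the top row to the bottom row, are the diagrams
\[
\vcenter{\xymatrix{
c\ar[r]^{g}\ar[d]_{m}&d\ar[r]^{h}&x\ar[d]^{l}\\
c'\ar[r]_{g'}&d'\ar[r]_{h'}\ar[u]_{n}&x'}}
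\qquad\text{with}\quad g=ng'm,\quad h'=lhn.
\]
Let $T$ be the twisted arrow category, defined in the same way by the left-hand square alone. Then $E$ is the category of elements of
\[
F:T\times C\to\Set,\qquad(c\to d,\ x)\mapsto\Hom_C(d,x).
\]
In particular, the functor $q:E\to C$ that sends a chain to $x$ is a cofibration. Let $s:E\to C$ send a chain to $c$, and let $\theta:s\to q$ have components $hg$. Fix $Y$ in $\D(C)$ and put $Z=s^*Y$.

\emph{The morphism $(q,\theta^*):(E,Z)\to(C,Y)$ is a resolution.} Indeed, its restriction to the fibres over $x$ is the composite
\[
(E_x,Z)\xrightarrow{\ (\sigma,1)\ }(C/x,Y)\xrightarrow{\ (p_{C/x},\gamma^*)\ }(e,x^*Y),\qquad\sigma(g,h)=hg.
\]
A morphism $(g,1_x)\to(g',h')$ of $E_x$ must have $n=h'$, so it is just an arrow $m$ with $g=h'g'm$. Thus $g\mapsto(g,1_x)$ is left adjoint to $\sigma$, and the first morphism is acyclic by Lemma~\ref{adj}. The second is acyclic by Proposition~\ref{local}, (c) $\Rightarrow$ (b), applied to the identity of $(C,Y)$.

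By Corollary~\ref{transfer}, it remains to show that $(E_I,Z)\to(E_J,Z)$ is acyclic. Now $E_I$ is the category of elements of the restriction of $F$ to $T\times I$, so $E_I\to T$ is a cofibration. Its fibre over $g:c\to d$ is $d\un I$, and on this fibre $s$ is constant with value $c$. The same holds for $J$. Let $(E_J,Z)\to(T,R)$ be the resolution given by direct image~(\ref{resol}). On the fibres over $g$, the composite $(E_I,Z)\to(E_J,Z)\to(T,R)$ is
\[
(d\un I,\,c^*Y)\to(d\un J,\,c^*Y)\to(e,\,g^*R).
\]
The first morphism is acyclic by (b), and the second by the definition of a resolution. So $(E_I,Z)\to(T,R)$ is also a resolution, and two-out-of-three concludes the proof.
\end{proof}

\begin{thm}\label{main}
Let $\D$ be a conservative and complete prederivator, for example a derivator, and let $\Sq$ be a square of small categories. The following conditions are equivalent:
\begin{itemize}
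\item[\rm a)] $\Sq$ satisfies base change;
\item[\rm b)] $(v_{b'},1):(A'/b',Y)\to(A/w(b'),Y)$ is acyclic for all $b'$ in $B'$ and $Y$ in $\D(A)$;
\item[\rm c)] $\Sq$ is weakly $\D$-exact;
\item[\rm d)] $k_{a,b'}$ is a $\D$-equivalence for all $a$ in $A$ and $b'$ in $B'$;
\item[\rm e)] $u'_a$ is a $\D$-equivalence locally over $B'$ for all $a$ in $A$.
\end{itemize}
\end{thm}

\begin{proof}
Fix $Y$ in $\D(A)$, and consider $(u',\psi):(A',v^*Y)\to(B',w^*u_*Y)$, with $\psi$ as in~\eqref{psi}. By Proposition~\ref{local}, $c_\Sq=\bar\psi$ is invertible if and only if the morphism $(p_{A'/b'},\psi_{b'})$ is acyclic for every $b'$. By~\eqref{vb},
\[
\psi_{b'}=(vj')^*(\varepsilon)\circ(\alpha\star j')^*\circ(w\star\gamma')^*=v_{b'}^*\bigl(j^*(\varepsilon)\circ\gamma^*\bigr),
\]
so this morphism is the composite
\[
(A'/b',Y)\xrightarrow{\ (v_{b'},1)\ }(A/w(b'),Y)\longrightarrow(e,\,w(b')^*u_*Y).
\]
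The second arrow is acyclic, by Proposition~\ref{local} applied to $(u,\varepsilon)$. This proves (a) $\Leftrightarrow$ (b), and (b) $\Leftrightarrow$ (c) is Proposition~\ref{coloc}.

The last two conditions are reformulations of (c). Put $H=\Hom_B(u(a),w(b'))$. The functor $k_{a,b'}$ factors in two ways,
\[
a\un A'/b'\to a\un(A/w(b'))\xrightarrow{\ \kappa\ }H,\qquad
a\un A'/b'\to(u(a)\un B')/b'\xrightarrow{\ \kappa'\ }H,
\]
where the first arrows are those tested in (c) and (e), and $\kappa$, $\kappa'$ are given by composition in $B$. The functor $\kappa$ has the left adjoint $g\mapsto(a,1_a,g)$, and $\kappa'$ is left adjoint to its section $g\mapsto(b',g,1_{b'})$. By Lemma~\ref{adj} and two-out-of-three, $\kappa$ and $\kappa'$ are $\D$-equivalences. Hence (c) and (e) are each equivalent to (d).
\end{proof}

\begin{paragr}\tit{The cohomological criteria}
The criterion for colocal equivalences \cite[4.28]{Mal} is the implication (b) $\Rightarrow$ (a) of Proposition~\ref{coloc}. A functor $I\to J$ is \emph{$\D$-coaspherical} if it is a $\D$-equivalence colocally over $J$, and the criterion for coaspherical morphisms \cite[4.22]{Mal} is the case $C=J$ of the same implication. A square is \emph{$\D$-exact} if every $v_{b'}$ is $\D$-coaspherical \cite[2.3, 2.4]{Mal}. The next corollary answers the question of \cite[remarque~4.23]{Mal}, and removes the extra hypothesis from \cite[th\'eor\`eme~4.24]{Mal} as well.
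\end{paragr}

\begin{cor}
Every conservative and complete prederivator $\D$ satisfies both cohomological criteria. Thus, in the terminology of \cite{Mal}, every weak left derivator is a left derivator. Moreover, every $\D$-exact square satisfies base change.
\end{cor}

\begin{proof}
Both criteria are contained in Proposition~\ref{coloc}. For a $\D$-exact square, that proposition, applied to $v_{b'}$ with $C=A/w(b')$, gives condition (b) of the theorem.
\end{proof}

\begin{rem}
Two results that were not used above yield a sufficient condition independent of $\D$. The $\D$-equivalences form a basic localizer (Grothendieck~\cite{Der}; see \cite[4.5]{Mal}), and every basic localizer contains the functors whose nerve is a weak homotopy equivalence \cite[th\'eor\`eme~2.2.11]{Cis}. By condition (d), a square for which all the fibres of all the $k_{a,b'}$ have weakly contractible nerves therefore satisfies base change in every conservative and complete prederivator. For two-sided derivators, this is part of \cite[\S3]{GPS}.
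\end{rem}

\begin{thebibliography}{99}

\bibitem{BK}
A.~K. Bousfield and D.~M. Kan, \emph{Homotopy limits, completions and localizations}, Lecture Notes in Math. 304, Springer, 1972.

\bibitem{Cis}
D.-C. Cisinski, \emph{Le localisateur fondamental minimal}, Cah. Topol. G\'eom. Diff\'er. Cat\'eg. \textbf{45} (2004), 109--140.

\bibitem{Col}
I.~Coley, \emph{The theory of half derivators}, Doc. Math. \textbf{27} (2022), 655--698.

\bibitem{Gro}
M.~Groth, \emph{Derivators, pointed derivators and stable derivators}, Algebr. Geom. Topol. \textbf{13} (2013), 313--374.

\bibitem{GPS}
M.~Groth, K.~Ponto and M.~Shulman, \emph{Mayer--Vietoris sequences in stable derivators}, Homology Homotopy Appl. \textbf{16} (2014), 265--294.

\bibitem{SGA1}
A.~Grothendieck, \emph{Rev\^etements \'etales et groupe fondamental} (SGA~1), Lecture Notes in Math. 224, Springer, 1971.

\bibitem{Der}
A.~Grothendieck, \emph{Les d\'erivateurs}, manuscript, 1990.

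\bibitem{Guit}
R.~Guitart, \emph{Relations et carr\'es exacts}, Ann. Sci. Math. Qu\'ebec \textbf{4} (1980), 103--125.

\bibitem{Hor}
F.~H\"ormann, \emph{Higher stacks as diagrams}, arXiv:2105.08479.

\bibitem{KY}
S.~Keidar and L.~Yanovski, \emph{Cofinality via weighted colimits}, arXiv:2511.13536.

\bibitem{Mal}
G.~Maltsiniotis, \emph{Carr\'es exacts homotopiques, et d\'erivateurs}, Cah. Topol. G\'eom. Diff\'er. Cat\'eg. \textbf{53} (2012), 3--63. Numbering refers to arXiv:1101.4144.

\bibitem{Qu}
D.~Quillen, \emph{Higher algebraic $K$-theory: I}, Lecture Notes in Math. 341, Springer, 1973, 85--147.

\bibitem{Shu}
M.~Shulman, \emph{The derivator of setoids}, arXiv:2105.08152.

\end{thebibliography}

\end{document}
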